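\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Automorphism groups of cyclic covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wootton determined the automorphism groups of cyclic covers of the projective line of prime degree. We treat arbitrary degree and an arbitrary base curve. Let $C$ be a cyclic subgroup of a finite group $G$ of automorphisms of a complex curve $Y$, and let $Z$ be the largest subgroup of $C$ which is normal in $G$. We show that $[G:C]$ is bounded linearly in the genus of $Y/C$, unless $Y/Z$ has genus at most one or is one of the curves $y^d=(x^d-1)/(x^d-\lambda)$. This determines the automorphism groups of all cyclic covers of the line, modulo $Z$, up to finitely many exceptions. When $[C:Z]$ is prime to $6$, we find all the exceptions. They come from the icosahedron, Bring's curve and the Klein quartic.
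\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth projective curve of genus at least $2$ over $\bbc$. It is called \emph{cyclic $n$-gonal} if there is a cyclic group $C\subset\Aut(Y)$ of order $n$ with $Y/C\cong\bbp^1$, that is, if it has an equation
\[
y^n=\prod_i(x-x_i)^{d_i}.
\]
It is a classical problem to determine $\Aut(Y)$ for these curves. If $C$ is normal, then $\Aut(Y)/C$ is a finite subgroup of $PGL_2(\bbc)$, and the resulting groups and equations are studied in \cite{Kon99} and \cite{HR25}. The difficulty is to understand how normality can fail.

For a prime $n=p$, the group $C$ is normal once the genus exceeds $(p-1)^2$ \cite{Acc70}, and the non-normal cases are classified in \cite{Woo07}. For composite $n$, covers with three branch points are treated in \cite{KS05}. Broughton and Wootton \cite{BW10} discuss the general problem. They regard a classification without further hypotheses as out of reach, and impose the condition that $C$ be weakly malnormal.

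We make no assumption on the degree, the branching or the conjugates of $C$, and we allow $Y/C$ to have any genus. All curves are smooth, projective and connected over $\bbc$, and all group actions are faithful. The \emph{core} of a subgroup $C\subset G$ is the largest subgroup of $C$ which is normal in $G$. For $d\geq1$ and $\lambda\in\bbc\setminus\{1\}$, let $X_{d,\lambda}$ be the smooth model of
\[
y^d=\frac{x^d-1}{x^d-\lambda}.
\]
This is the Fermat curve of degree $d$ if $\lambda=0$, and it has genus $(d-1)^2$ otherwise. The group $\mu_d\times\mu_d$ acts on it by scaling $x$ and $y$.

We prove the following results.

\begin{thm}\label{main}
There is an absolute constant $B$ with the following property. Let $G$ be a finite group acting on a curve $Y$, let $C\subset G$ be a cyclic subgroup with core $Z$, and let $\gamma$ be the genus of $Y/C$. Then at least one of the following holds.
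\begin{enumerate}
\item $[G:C]\leq B(\gamma+1)$.
\item $Y/Z$ has genus $0$ or $1$.
\item $\gamma=0$ and $Y/Z\cong X_{d,\lambda}$ for some $d,\lambda$. The group $G/Z$ contains $\mu_d\times\mu_d$ as a normal subgroup of index at most $8$, and $C/Z$ contains one of the two factors with index at most $2$.
\end{enumerate}
In case {\rm(1)}, the order of $G/Z$ and the genus of $Y/Z$ are bounded in terms of $\gamma$.
\end{thm}

When $C$ is normal and $\gamma\geq2$, Hurwitz's theorem for $Y/C$ gives $[G:C]\leq84(\gamma-1)$. Up to the value of the constant, normality is not needed.

\begin{cor}\label{hurwitz}
Let $Y$ be a cyclic cover of degree $n$ of a curve of genus $\gamma\geq2$, with arbitrary branching. Then
\[
|\Aut(Y)|\leq 3B\,n\,(\gamma-1).
\]
\end{cor}

This is false for abelian covers (see Example 3). For covers of the line we obtain the following.

\begin{cor}\label{gonal}
There is a finite set $\mathcal{E}$ of finite groups with the following property. Let $Y$ be a cyclic $n$-gonal curve with group $C$, for any $n$, and let $Z$ be the core of $C$ in $\Aut(Y)$. Then $\Aut(Y)/Z$ belongs to $\mathcal{E}$, or it is
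\begin{enumerate}
\item cyclic or dihedral, or
\item an extension of a cyclic group of order $2$, $3$, $4$ or $6$ by a group of translations of an elliptic curve, or
\item an extension of a group of order at most $8$ by $\mu_d\times\mu_d$.
\end{enumerate}
In particular, $\Aut(Y)$ has a metabelian normal subgroup whose index is bounded by an absolute constant.
\end{cor}

Away from the primes $2$ and $3$ we can list all the non-normal cases.

\begin{thm}\label{six}
Let $G$ be a finite group acting on a curve $Y$, and let $C\subset G$ be a cyclic subgroup with core $Z$ and $Y/C\cong\bbp^1$. Suppose that $n=[C:Z]$ is greater than $1$ and prime to $6$. Then we are in one of the following cases.
\begin{center}
\begin{tabular}{c||c|c}
$n$ & $Y/Z$ & $G/Z$\\
\hline\hline
any & $X_{n,\lambda}$ & contains $\mu_n\times\mu_n$, normal of index at most $8$\\
$5$ & $\bbp^1$ & $A_5$\\
$5$ & Bring's curve & $A_5$ or $S_5$\\
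$7$ & Klein quartic & $PSL(2,7)$
\end{tabular}
\end{center}
\end{thm}

\begin{remark}
The constant $B$ can be computed from the proof, but the value obtained is very large. We do not determine the finite list of exceptions when $[C:Z]$ is divisible by $2$ or $3$.
\end{remark}

We combine two known methods. One is the use of the Castelnuovo--Severi inequality to force normality, as in the theory of strongly branched covers \cite{Acc70}. The other is the Riemann--Hurwitz formula written in terms of fixed point ratios, as in the work of Guralnick and Thompson \cite{GT90}. For a cyclic point stabilizer, a nonzero fixed point ratio is the reciprocal of a number of conjugates. Together with a theorem of Lucchini, this produces a subgroup of bounded index in $C$ with boundedly many conjugates, and the geometry of $\bbp^1$ does the rest. The proof of Theorem \ref{main} does not use the classification of finite simple groups.

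In Section 2, we count fixed points of cyclic groups on curves and on coset spaces. In Section 3, we characterize the curves $X_{d,\lambda}$. In Section 4, we prove Theorem \ref{main} and its two corollaries. In Section 5, we prove Theorem \ref{six} and give three examples.

\section{Fixed points of cyclic groups}

\begin{defn}
A \emph{triple} $(X,G,C)$ consists of a curve $X$, a finite group $G$ acting on it, and a cyclic subgroup $C\subset G$. It is \emph{reduced} if the core of $C$ in $G$ is trivial.
\end{defn}

For a triple we write
\[
g=g(X),\qquad \gamma=g(X/C),\qquad n=|C|,\qquad m=[G:C].
\]
For a subgroup $D\subset G$, let $k(D)=[G:N_G(D)]$ be the number of its conjugates, and let $X^D$ be the set of points fixed by all of $D$. The stabilizer $G_x$ of a point $x\in X$ is always cyclic.

If $C\subset H\subset G$ and $K$ is the core of $C$ in $H$, then $(X/K,H/K,C/K)$ is a reduced triple with the same quotient curve $X/C$. We call it the \emph{reduction} of $(X,H,C)$.

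We will use the following two results.

\begin{thm}[Castelnuovo--Severi, {\cite[Theorem 3.11.3]{Sti09}}]\label{CS}
Let $X\to X_1$ and $X\to X_2$ be morphisms of curves of degrees $d_1$ and $d_2$, such that $\bbc(X)$ is the compositum of $\bbc(X_1)$ and $\bbc(X_2)$. Then
\[
g(X)\leq d_1g(X_1)+d_2g(X_2)+(d_1-1)(d_2-1).
\]
\end{thm}

\begin{thm}[Lucchini, {\cite{Luc98}, \cite[Theorem 2.20]{Isa08}}]\label{lucchini}
Let $C$ be a proper cyclic subgroup of a finite group $G$, with trivial core. Then $|C|<[G:C]$.
\end{thm}

We first bound the number of fixed points on the curve.

\begin{lemma}\label{fixed}
Let $(X,G,C)$ be a triple, let $D\subset G$ be a cyclic subgroup not contained in $C$, and put $s=[D:D\cap C]$. Then
\[
|X^D|\leq\frac{2n}{|D\cap C|}\Bigl(1+\frac{\gamma}{s-1}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $L=D\cap C$, $X'=X/L$ and $n'=[C:L]$. The groups $D/L$ and $C/L$ act on $X'$ and intersect trivially in $N_G(L)/L$. Hence $\bbc(X')$ is the compositum of $\bbc(X/D)$ and $\bbc(X/C)$, and Theorem \ref{CS} gives
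\[
g(X')\leq s\,g(X/D)+n'\gamma+(s-1)(n'-1).
\]
The points of $X^D$ have distinct images in $X'$, and $X'\to X/D$ is totally ramified at these images. So
\[
2g(X')-2\geq s\bigl(2g(X/D)-2\bigr)+(s-1)|X^D|.
\]
Comparing the two inequalities, we get $(s-1)|X^D|\leq2n'(\gamma+s-1)$.
\end{proof}

\begin{cor}\label{genus}
In any triple, an element of $C$ outside the core has at most $2n(\gamma+1)$ fixed points. A reduced triple satisfies $g\leq n^2\gamma+(n-1)^2$.
\end{cor}

\begin{proof}
An element outside the core has a conjugate outside $C$, so Lemma \ref{fixed} gives the first claim. For a reduced triple it follows that
\[
2g-2=n(2\gamma-2)+\sum_{1\neq h\in C}|X^{h}|\leq n(2\gamma-2)+2n(n-1)(\gamma+1),
\]
which is the second claim.
\end{proof}

Next we consider the action on $G/C$. For a subgroup $D\subset G$, let $\phi(D)$ be the proportion of the points of $G/C$ which are fixed by $D$. Equivalently, it is the proportion of the conjugates of $C$ which contain $D$. We write $\phi(h)=\phi(\langle h\rangle)$.

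\begin{lemma}\label{ratio}
We have $\phi(D)=1/k(D)$ if $D$ is conjugate to a subgroup of $C$, and $\phi(D)=0$ otherwise. In a reduced triple, $\phi(D)\leq1/2$ for every $D\neq1$.
\end{lemma}

\begin{proof}
The group $D$ fixes $uC$ if and only if $u^{-1}Du\subset C$. Suppose $D\subset C$. Since $C$ has only one subgroup of order $|D|$, this condition says that $u\in N_G(D)$. If the triple is reduced and $D\neq1$, then $N_G(D)\neq G$.
\end{proof}

Let $\gamma_0$ be the genus of $X/G$. Choose inertia groups $I_1,\dots,I_r$ over the branch points of $X\to X/G$, of orders $e_1,\dots,e_r$. The number of orbits of $I_i$ on $G/C$ is $a_im$, where
\begin{equation}\label{ai}
a_i=\frac1{e_i}\sum_{h\in I_i}\phi(h).
\end{equation}
The Riemann--Hurwitz formulas for $X/C\to X/G$ and $X\to X/G$ read
\begin{equation}\label{RH}
\frac{2\gamma-2}{m}=2\gamma_0-2+\sum_{i=1}^r(1-a_i),
\end{equation}
\begin{equation}\label{RHG}
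\frac{2g-2}{|G|}=2\gamma_0-2+\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr).
\end{equation}
When $\gamma_0=0$, we choose the $I_i$ so that they have generators with product $1$ which generate $G$.

Finally, recall that the finite subgroups of $PGL_2(\bbc)$ are the cyclic and dihedral groups, $A_4$, $S_4$ and $A_5$. The \emph{rotation subgroup} of a cyclic group is the group itself. The rotation subgroup of a dihedral group of order greater than $4$ is its cyclic subgroup of index $2$. Every subgroup of the rotation subgroup is normal. Every other cyclic subgroup has order $2$, and its normalizer has order at most $4$.

\begin{lemma}\label{large}
Let a finite group $\Gamma$ act on a curve of genus $g'$. If some point has a stabilizer of order greater than $\max(6,84g')$, then $g'=0$ and $\Gamma$ is cyclic or dihedral.
\end{lemma}

\begin{proof}
Hurwitz's bound excludes $g'\geq2$. On a curve of genus $1$, a stabilizer has order at most $6$. The groups $A_4$, $S_4$ and $A_5$ have no element of order greater than $5$.
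\end{proof}

\section{Abelian covers of the line}

Both of our theorems will be reduced to the following statement.

\begin{prop}\label{abelian}
Let $(X,G,C)$ be a reduced triple with $\gamma=0$ and $g\geq2$. Suppose that $C$ lies in an abelian normal subgroup $A$ of $G$, and that $A/C$ is cyclic. Then there is an isomorphism $X\cong X_{n,\lambda}$ under which $A=\mu_n\times\mu_n$ and $C$ is one of the factors. Moreover, $[G:A]\leq8$.
\end{prop}

\begin{proof}
Since $g>0$, the group $C$ is nontrivial. It is therefore not normal, and $C\neq A$. Let $J_1,\dots,J_b\subset A$ be the inertia groups at the branch points of $X\to X/A\cong\bbp^1$. We have $b\geq3$, and any $b-1$ of these groups generate $A$. The group $G$ permutes the branch points and conjugates the $J_i$ accordingly.

Let $C'$ be a conjugate of $C$. Then $X/C'\to X/A$ is a nontrivial cyclic cover of $\bbp^1$ by $\bbp^1$. It is totally ramified over two points and unramified elsewhere. Hence $J_i\not\subset C'$ for exactly two indices $i$, and for these $J_i$ maps onto $A/C'$. On the other hand, by Lemma \ref{ratio} each $J_i$ lies in at most half of the conjugates of $C$. Counting the pairs $(i,C')$ with $J_i\not\subset C'$, we find $b\leq4$. We claim that $A=C\times C'$ for some conjugate $C'$.

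Suppose $b=3$, and say $J_1\subset C$. Since $J_1$ is not normal, it has a conjugate different from itself, say $J_2$. Then $A=J_1J_2$ has exponent $|J_1|$, so $C=J_1$. In particular $C$ has at most three conjugates. The group $J_1\cap J_2$ lies in two of them, so it is trivial by Lemma \ref{ratio}. This proves the claim with $C'=J_2$.

Suppose $b=4$. Then each $J_i$ lies in exactly half of the conjugates of $C$. If $J_i\not\subset C'$, then $J_i\cap C'$ lies in more than half of them, so it is trivial and $J_i\cong A/C'$. Thus every $J_i$ has order $[A:C]$, and this number is the exponent of $A$. It follows that $J_i$ is equal to any conjugate of $C$ which contains it. After renumbering we have $J_1=J_2=C$ and $J_3=J_4=C'$, and again $A=C\times C'$.

Choose coordinates $x$ on $X/C$ and $y$ on $X/C'$ such that $x^n$ and $y^n$ are coordinates on $X/A$. Since $C\cap C'=1$, we have $\bbc(X)=\bbc(x,y)$. The branch points of $X\to X/A$ are the zeros and poles of $x^n$ and $y^n$, and there are at least three of them. After inverting $y$ if necessary, the zero of $y^n$ is neither the zero nor the pole of $x^n$. After inverting $x$ if necessary, the two functions have different poles. Rescaling $x$ and $y$ now gives the equation of $X_{n,\lambda}$.

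The group $G/A$ acts faithfully on $\bbp^1$, hence on the set of $b$ branch points. When $b=4$, it preserves their partition into two pairs. So $|G/A|\leq8$.
\end{proof}

\section{Cyclic subgroups of large index}

We begin by finding a nontrivial subgroup of $C$ with few conjugates.

\begin{lemma}\label{few}
Let $(X,G,C)$ be a reduced triple with $g\geq2$ and $m\geq168\gamma$. Then there are a nontrivial subgroup $D\subset C$ and a point $x\in X^D$ such that
\[
[G_x:D]\leq1344,\qquad k(D)\leq1344^2.
\]
\end{lemma}

\begin{proof}
The left hand side of \eqref{RH} is at most $1/84$. By Hurwitz's bound, the left hand side of \eqref{RHG} is at least $1/42$. Subtracting, we obtain
\[
\sum_{i=1}^r\Bigl(a_i-\frac1{e_i}\Bigr)\geq\frac1{84}.
\]
By \eqref{ai} and Lemma \ref{ratio}, we have $1-a_i\geq\frac12(1-1/e_i)\geq\frac14$. So \eqref{RH} gives $r\leq8$, and $a_i-1/e_i\geq1/672$ for some $i$.

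The group $I_i$ has at most $m/e_i$ orbits of length $e_i$ on $G/C$. Hence it has at least $m/672$ shorter orbits. At most $m/1344$ orbits have length greater than $1344$. So for some $w\leq1344$ with $w<e_i$, there are at least $m/1344^2$ orbits of length $w$.

Let $D$ be the subgroup of index $w$ in the cyclic group $I_i$. It is nontrivial, and it fixes all these orbits pointwise. Thus $\phi(D)\geq1344^{-2}$. By Lemma \ref{ratio}, we have $k(D)\leq1344^2$, and after conjugating $I_i$ we have $D\subset C$.
\end{proof}

\begin{prop}\label{rational}
There is an absolute constant $B_1$ with the following property. If $(X,G,C)$ is a reduced triple with $g\geq2$ and $m>B_1(\gamma+1)$, then $C$ has a subgroup $K$ of index at most $2$ such that $X/K\cong\bbp^1$ and $k(K)\leq1344^2$. In particular, $\gamma=0$.
\end{prop}

\begin{proof}
Take $B_1\geq168$, let $D$ and $x$ be as in Lemma \ref{few}, and put $w=[G_x:D]$ and $k=k(D)$. Since $w$ and $k$ are bounded by absolute constants, we may assume that $B_1$ is as large as we like in terms of them.

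The triple is reduced, so some conjugate $D'$ of $D$ is not contained in $C$. Put $s=[D':D'\cap C]\geq2$. The orbit of $x$ under $N_G(D)$ lies in $X^D$. Together with Lemma \ref{fixed}, this gives
\[
\frac{mn}{kw|D|}=\frac{|N_G(D)|}{|G_x|}\leq|X^D|=|X^{D'}|\leq\frac{2ns}{|D|}\Bigl(1+\frac{\gamma}{s-1}\Bigr).
\]
Hence $m\leq2kw(s+2\gamma)$. If $B_1\geq8kw$, it follows that
\begin{equation}\label{sbig}
|D|\geq s\geq\frac{m}{4kw}.
\end{equation}
By Theorem \ref{lucchini} we have $n<m$, so $[C:D]<4kw$.

Let $H=N_G(D)$, which contains $C$, and let $K$ be the core of $C$ in $H$. Then $D\subset K$, so $[C:K]<4kw$. Corollary \ref{genus}, applied to the reduction $(X/K,H/K,C/K)$, gives
\[
g(X/K)\leq(4kw)^2(\gamma+1).
\]
The group $D'\cap H$ has index at most $k$ in $D'$, and it fixes a point of $X$. Its image in $H/K$ fixes a point of $X/K$, and by \eqref{sbig} this image has order at least
\[
\frac{|D'\cap H|}{|D'\cap C|}\geq\frac sk>\frac{B_1(\gamma+1)}{4k^2w}.
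\]
For large $B_1$, Lemma \ref{large} shows that $X/K\cong\bbp^1$ and that $H/K$ is cyclic or dihedral. A cyclic subgroup of such a group with trivial core has order at most $2$. So $[C:K]\leq2$. Finally $H$ normalizes $K$, so $k(K)\leq k$.
\end{proof}

The next step shows that the conjugates of $K$ commute with each other.

\begin{prop}\label{commute}
For every $k$ there is a constant $B_2(k)$ with the following property. Let $(X,G,K)$ be a reduced triple with $K\neq1$, $X/K\cong\bbp^1$, $k(K)\leq k$ and $[G:K]>B_2(k)$. Then $K$ lies in an abelian normal subgroup $A$ of $G$ such that $A/K$ is cyclic.
\end{prop}

\begin{proof}
Put $M=[G:K]$. Let $K_1,K_2,\dots$ be the distinct conjugates of $K$, and let $N_j=N_G(K_j)$. The group $N_j/K_j$ acts on $X/K_j\cong\bbp^1$ and has order at least $M/k$. We may assume that this exceeds $60$, so $N_j/K_j$ is cyclic or dihedral. Let $R_j/K_j$ be its rotation subgroup, and put
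\[
A=\bigcap_jR_j,\qquad t=[G:A].
\]
Conjugation permutes the $R_j$, so $A$ is normal. Since $K$ is not normal, we have $2\leq t\leq(2k)^k$. Since $\bigcap_jK_j=1$, the group $A$ embeds in $\prod_jR_j/K_j$, so it is abelian. It remains to show that $A$ contains every $K_l$. We do this in three steps.

First we claim that
\begin{equation}\label{apart}
[K_i:K_i\cap K_j]>t^2\qquad\text{for }i\neq j.
\end{equation}
Suppose not, and put $L=K_i\cap K_j$. By Theorem \ref{CS}, the curve $X/L$ has genus at most $t^4$. The group $N_G(L)/L$ acts on it, and $N_G(L)$ contains $K_i$, $K_j$ and $A$. The cyclic group $R_i/K_i$ fixes a point of $X/K_i$, and $A$ permutes the points of $X/L$ above it, of which there are at most $t^2$. The stabilizer in $A$ of one of these points has index at most $t^3$ in $R_i$. So its image in $R_i/K_i$, and a fortiori its image in $N_G(L)/L$, has order at least $M/(2kt^3)$.

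If $B_2(k)$ is large, then by Lemma \ref{large} the group $N_G(L)/L$ is cyclic or dihedral. Its cyclic subgroups $K_i/L$ and $K_j/L$ are normalized by the image of $A$, which has order greater than $4$. Hence both lie in the rotation subgroup. They have the same order, so they are equal. This contradiction proves \eqref{apart}.

Next we show that each $K_l$ normalizes each $K_j$. Let $c\in K_l$ and $a\in A$. The commutator $[c,a]$ lies in $A$, because $A$ is normal, and it lies in $K_l$, because $A$ normalizes $K_l$. So it commutes with $a$ and with $c$. Since $c^t\in A$, we get
\[
[c,a^t]=[c,a]^t=[c^t,a]=1.
\]
For $h\in K_j$ we have $h^t\in A$, so $c$ commutes with $h^{t^2}$. Thus $K_j\cap cK_jc^{-1}$ has index at most $t^2$ in $K_j$, and \eqref{apart} gives $cK_jc^{-1}=K_j$.

Finally, for $l\neq j$ the image of $K_l$ in $N_j/K_j$ is cyclic of order greater than $t^2\geq4$, by \eqref{apart}. It therefore lies in the rotation subgroup. Hence $K_l\subset R_j$ for all $j$, that is, $K_l\subset A$. The quotient $A/K_l$ is a subgroup of $R_l/K_l$, so it is cyclic.
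\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B=\max(B_1,B_2(1344^2))$. Passing to the reduction of $(Y,G,C)$ changes neither $[G:C]$ nor $\gamma$, so we may assume that $Z=1$. Suppose that (1) and (2) both fail. Proposition \ref{rational} gives a subgroup $K\subset C$ of index at most $2$ with $Y/K\cong\bbp^1$ and $k(K)\leq1344^2$. The triple $(Y,G,K)$ is reduced, and $K\neq1$ because $g(Y)\geq2$. Propositions \ref{commute} and \ref{abelian} now give (3) with $d=|K|$.

In case (1), Theorem \ref{lucchini} gives $|C|\leq[G:C]\leq B(\gamma+1)$. This bounds $|G|$, and Corollary \ref{genus} bounds the genus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hurwitz}]
Apply Theorem \ref{main} to $G=\Aut(Y)$. Since $Y/Z$ covers a curve of genus $\gamma\geq2$, only case (1) can occur, and $\gamma+1\leq3(\gamma-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gonal}]
Apply Theorem \ref{main} with $G=\Aut(Y)$ and $\gamma=0$. Let $\mathcal{E}$ consist of $A_4$, $S_4$, $A_5$ and the groups of order at most $B^2$. Suppose that $G/Z$ is not in $\mathcal{E}$. Then $Y/Z$ has genus $0$, has genus $1$, or is as in case (3) of the theorem, and these give the three alternatives. In all cases $G/Z$ has an abelian normal subgroup of bounded index. Its preimage in $G$ is metabelian, since $Z$ is cyclic.
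\end{proof}

\section{Covers of degree prime to six}

For a triple with $\gamma=0$, formula \eqref{RH} gives
\begin{equation}\label{less}
\sum_{i=1}^r(1-a_i)<2.
\end{equation}
Write $n_p$ for the order of the Sylow $p$-subgroup of $C$. Since $\bbp^1$ has no nontrivial unramified cover, $C$ is generated by its point stabilizers. As $C$ is cyclic, each of its Sylow subgroups therefore fixes a point of $X$. In particular, for each prime $p\mid n$, the number $n_p$ divides some $e_i$.

We need the following part of Wootton's classification.

\begin{thm}[\cite{Woo07}]\label{wootton}
Let $X$ be a curve of genus at least $2$, and let $C\subset\Aut(X)$ have order $p\in\{5,7\}$, with $X/C\cong\bbp^1$. Suppose that $C$ is not contained in a normal $p$-subgroup of $\Aut(X)$. Then either $p=5$ and $X$ is Bring's curve, with $\Aut(X)=S_5$, or $p=7$ and $X$ is the Klein quartic, with $\Aut(X)=PSL(2,7)$.
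\end{thm}

\begin{lemma}\label{coprime}
Let $(X,G,C)$ be a triple with $\gamma=0$ and $|G|$ prime to $6$. Then $C$ is normal in $G$, and $G/C$ is cyclic.
\end{lemma}

\begin{proof}
Finite subgroups of $PGL_2(\bbc)$ of odd order are cyclic, so it suffices to prove normality. Passing to the reduction, suppose that the triple is reduced and $C\neq1$. Then $G$ is not abelian, so $r\geq3$.

Every $e_i$, and every $k(D)$ with $1\neq D\subset C$, is either $5$ or at least $7$. By \eqref{ai} and Lemma \ref{ratio}, we always have $1-a_i\geq\frac45\cdot\frac45$. We even have $1-a_i\geq\frac45\cdot\frac67$, unless $I_i$ is conjugate to the subgroup $P\subset C$ of order $5$ and $k(P)=5$. Now
\[
4\cdot\frac{16}{25}>2,\qquad\frac{16}{25}+2\cdot\frac{24}{35}>2.
\]
So \eqref{less} forces $r=3$, with two of the $I_i$ conjugate to $P$, and $k(P)=5$.

The group $P$ acts on the set of its five conjugates with a fixed point, hence trivially. So these conjugates normalize each other. As they have prime order, they commute. But two of them generate $G$, which contradicts the fact that $G$ is not abelian.
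\end{proof}

Let $Q(G)$ denote the largest normal subgroup of $G$ of order prime to $6$.

\begin{lemma}\label{pure}
Let $(X,G,C)$ be a reduced triple with $\gamma=0$, where $n>1$ is prime to $6$. Suppose that $g\leq1$ or $C\cap Q(G)=1$. Then $(n,X,G)$ is one of the last three rows of the table in Theorem \ref{six}.
\end{lemma}

\begin{proof}
On a curve of genus $1$, an automorphism of prime order at least $5$ has no fixed point, so $g\neq1$. If $g=0$, then $G\subset PGL_2(\bbc)$ has a non-normal subgroup of prime order at least $5$. Hence $G=A_5$ and $n=5$. From now on assume $g\geq2$ and $C\cap Q(G)=1$.

Let $P\subset C$ have prime order $p$. If $P$ normalized all its conjugates, they would generate an abelian normal $p$-subgroup, and $P$ would lie in $Q(G)$. So $P$ fails to normalize some conjugate. The Sylow $p$-subgroup of $C$ then has a free orbit on the set of conjugates of $P$, as well as a fixed point. Thus $k(P)\geq n_p+1$, and
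\begin{equation}\label{phip}
\phi(h)\leq\frac1{n_p+1}\qquad\text{if $p\mid n$ and $p$ divides the order of }h.
\end{equation}
Also $\phi(h)=0$ unless the order of $h$ divides $n$. In particular $\phi(h)\leq1/6$ for all $h\neq1$.

It follows that $a_i=1/e_i$ if $e_i\leq4$, and that $a_i\leq1/3$ if $e_i\geq5$. By \eqref{less} we have $r=3$ and
\[
a_1+a_2+a_3>1.
\]
Since $g\geq2$, at most one $e_i$ equals $2$. So any two of the $a_i$ have sum at most $5/6$, and every $a_i$ is greater than $1/6$. On the other hand, if $p\mid n$ and $n_p\mid e_i$, then \eqref{phip} gives
\[
a_i\leq\frac1{n_p}+\Bigl(1-\frac1{n_p}\Bigr)\frac1{n_p+1}=\frac2{n_p+1}.
\]
Hence $n_p<11$ for every $p$, and $n\in\{5,7,35\}$.

Suppose $n=35$. According as $\gcd(e_i,35)$ is $5$, $7$ or $35$, we get from \eqref{phip}
\[
a_i\leq\frac{5}{3e_i},\qquad a_i\leq\frac{7}{4e_i},\qquad a_i\leq\frac{65}{12e_i}.
\]
Since $a_i>1/6$, the third case is impossible, and in the first two cases $e_i=5$ and $e_i=7$. So we may assume $e_2=5$ and $e_3=7$. Then $a_1>1-\frac13-\frac14$, which gives $e_1=2$.

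The numbers $2,5,7$ are pairwise coprime, so $I_2$ and $I_3$ have nontrivial images in every nontrivial quotient of $G$. The subgroups of $C$ of orders $5$ and $7$ have fixed points, so they are conjugate to $I_2$ and $I_3$. Therefore $C$ acts faithfully on the set of conjugates of either subgroup, and it has a fixed point there. Hence $k(I_2)$ and $k(I_3)$ are at least $1+5+7=13$. But then
\[
a_1+a_2+a_3\leq\frac12+\frac15\cdot\frac{17}{13}+\frac17\cdot\frac{19}{13}<1,
\]
a contradiction.

So $n=5$ or $7$, and Theorem \ref{wootton} applies. The only subgroups of $S_5$ with a non-normal subgroup of order $5$ are $A_5$ and $S_5$. The only subgroup of $PSL(2,7)$ with a non-normal subgroup of order $7$ is the whole group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
We pass to the reduction and call it $(X,G,C)$. Put $Q=Q(G)$ and $D=C\cap Q$. By Lemma \ref{pure}, we may assume that $g\geq2$ and $D\neq1$.

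For every conjugate $C'$ of $C$, Lemma \ref{coprime} applies to $(X,QC',C')$. So $Q\cap C'$ is normal in $Q$, with cyclic quotient of order $[Q:D]$. Since the triple is reduced, $Q$ embeds in the product of these quotients. Hence $Q$ is abelian of exponent $[Q:D]$. It is generated by two elements, because $D$ and $Q/D$ are cyclic. If $D=C$, then Proposition \ref{abelian} with $A=Q$ gives the first row of the table.

It remains to exclude the case $1\neq D\neq C$. We have $Q(G/Q)=1$, so the triple $(X/Q,G/Q,CQ/Q)$ is reduced and Lemma \ref{pure} applies to it. Put $q=[C:D]$, and let $S$ be the commutator subgroup of $G/Q$. Then either $q=5$ and $S=A_5$, or $q=7$ and $S=PSL(2,7)$. In both cases the elements of $S$ have order at most $q$, and $|S|>2q^2$.

Let $P\subset D$ have prime order $p$. The group $S$ acts on the $p$-torsion subgroup of $Q$, which has dimension at most $2$ over $\bbf_p$. This action is trivial: otherwise $S$ would embed in $SL_2(\bbf_p)$, which has only one involution. So the preimage $\tilde S$ of $S$ in $G$ centralizes $P$.

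Take a point $x\in X^P$. Its stabilizer in $\tilde S$ is cyclic, so it has order at most $q[Q:D]$. Its orbit under $\tilde S$ lies in $X^P$. Therefore
\[
|X^P|\geq\frac{|S|\,|Q|}{q[Q:D]}=\frac{|S|}{q^2}\,n>2n.
\]
This contradicts Corollary \ref{genus}.
\end{proof}

We end with some examples, which show that cases (2) and (3) of Theorem \ref{main} and the cyclicity of $C$ are all needed.

\medskip
{\bf Example 1 (The curves $X_{d,\lambda}$).} Let $\lambda\neq0,1$ and choose $\nu$ with $\nu^d=\lambda$. The involution $(x,y)\mapsto(\nu y,x/\nu)$ preserves $X_{d,\lambda}$ and exchanges the two factors of $\mu_d\times\mu_d$. Let $G$ be generated by this involution and $\mu_d\times\mu_d$, and let $C$ be one of the factors. We get a reduced triple with $\gamma=0$ and $m=2d$, so $m$ is unbounded.

Now let $d\geq5$ be odd, and consider the Fermat curve $u^d+v^d=1$ with $G=(\mu_d\times\mu_d)\rtimes S_3$. Let $C$ be generated by $(u,v)\mapsto(\zeta v,\zeta u)$, where $\zeta$ is a primitive $d$-th root of unity. Then $C$ has order $2d$ and trivial core, and the quotient is rational. So the index $2$ in Theorem \ref{main}(3) occurs.

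\medskip
{\bf Example 2 (Nontrivial cores).} Let $(X,G,C)$ be any reduced triple, and let $\ell$ be a prime not dividing $|G|$. Choose a cyclic cover $T\to X/G$ of degree $\ell$, of genus at least $2$, with more than $2\ell n(\gamma+1)$ branch points. Let $Y$ be the normalization of $X\times_{X/G}T$. The group $G\times\bbz/\ell\bbz$ acts on $Y$, and the subgroup $C\times\bbz/\ell\bbz$ is cyclic with quotient curve $X/C$.

The group $\bbz/\ell\bbz$ fixes every point above the branch points of $T$. By Corollary \ref{genus}, it lies in the core $Z$ of $C\times\bbz/\ell\bbz$ in $\Aut(Y)$. Since the original triple is reduced, $Z=\bbz/\ell\bbz$ and $Y/Z=X$. In particular, curves of genus $0$ and $1$, and all the curves in Theorem \ref{six}, occur as $Y/Z$ for cyclic covers $Y$ of the line of arbitrarily large genus.

\medskip
{\bf Example 3 (Abelian covers).} Let $Y_0\to\bbp^1$ be a hyperelliptic curve of genus $\gamma\geq2$, and let $Y$ be the Galois closure of the composite of this map with $z\mapsto z^N$. Then $\bbc(Y)$ is obtained from $\bbc(z)$ by adjoining square roots, so $Y\to Y_0$ is an abelian cover. Its group has index at least $2N$ in $\Aut(Y)$. Since $N$ is arbitrary, Corollary \ref{hurwitz} does not extend to abelian covers.

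\begin{thebibliography}{Woo07}

\bibitem[Acc70]{Acc70} Accola, R.D.M.: Strongly branched coverings of closed Riemann surfaces. \textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{26} (1970), 315--322.

\bibitem[BW10]{BW10} Broughton, S.A.; Wootton, A.: Cyclic $n$-gonal surfaces. arXiv:1003.3262.

\bibitem[GT90]{GT90} Guralnick, R.M.; Thompson, J.G.: Finite groups of genus zero. \textit{J.\ Algebra} \textbf{131} (1990), 303--341.

\bibitem[HR25]{HR25} Hidalgo, R.A.; Reyes-Carocca, S.: Algebraic models of cyclic $k$-gonal curves. arXiv:2508.13307.

\bibitem[Isa08]{Isa08} Isaacs, I.M.: Finite Group Theory, Graduate Studies in Math.\ 92, Amer.\ Math.\ Soc., 2008.

\bibitem[Kon99]{Kon99} Kontogeorgis, A.: The group of automorphisms of cyclic extensions of rational function fields. \textit{J.\ Algebra} \textbf{216} (1999), 665--706.

\bibitem[KS05]{KS05} Kallel, S.; Sjerve, D.: On the group of automorphisms of cyclic covers of the Riemann sphere. \textit{Math.\ Proc.\ Cambridge Philos.\ Soc.} \textbf{138} (2005), 267--287.

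\bibitem[Luc98]{Luc98} Lucchini, A.: On the order of transitive permutation groups with cyclic point-stabilizer. \textit{Rend.\ Lincei Mat.\ Appl.} (9) \textbf{9} (1998), 241--243.

\bibitem[Sti09]{Sti09} Stichtenoth, H.: Algebraic Function Fields and Codes, second edition, GTM 254, Springer-Verlag, 2009.

\bibitem[Woo07]{Woo07} Wootton, A.: The full automorphism group of a cyclic $p$-gonal surface. \textit{J.\ Algebra} \textbf{312} (2007), 377--396.

\end{thebibliography}
\end{document}
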